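\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\VB}{\operatorname{VB}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ad}{\operatorname{Ad}}
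\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gv}{\operatorname{gv}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Group algebras at nonzero level]{The group algebras of the Virasoro--Bott group and of loop groups are simple at nonzero level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group algebra of the Virasoro--Bott group becomes a simple ring once its center is made to act by a nontrivial character. The same holds at nonzero level for smooth loop groups, for formal loop groups and for metaplectic groups. The coefficient field is arbitrary and the character need not be continuous. These are the group counterparts of the Petukhov--Sierra conjecture for the Virasoro algebra and of the Biswal--Sierra theorem for affine Lie algebras.

In each case, we show that every proper quotient satisfies an identity $(1-b_1)\cdots(1-b_n)=0$ in commuting group elements, and that a nontrivial level is incompatible with such an identity.

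For every closed connected manifold, we also determine exactly which twisted group algebras of the identity component of its diffeomorphism group are simple. As applications, we show that the operators of any representation of nonzero level are linearly independent modulo the center, and we reduce the prime spectrum of the Virasoro--Bott group algebra to that of the group algebra of $\Diff_+(S^1)$.
\end{abstract}

\maketitle

\section{Introduction}

We study two-sided ideals in the group algebras of the symmetry groups of two-dimensional conformal field theory. The coefficient field $\kk$ is arbitrary, and all groups are regarded as abstract groups. If $Z$ is a central subgroup of a group $\Gamma$ and $\theta\colon Z\to\kk^\times$ is a homomorphism, we write
\[
\kk_\theta[\Gamma]=\kk[\Gamma]\big/\bigl(z-\theta(z)\mid z\in Z\bigr)
\]
for the corresponding \emph{central quotient}. It is a twisted group algebra of $\Gamma/Z$.

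The \emph{Virasoro--Bott group} $\VB$ is the central extension by $\RR$ of the group $\Diff_+(S^1)$ of orientation preserving smooth diffeomorphisms of the circle, defined by the cocycle
\begin{equation}\label{eq:bott}
\beta(f,g)=\frac12\int_{S^1}\log (f\circ g)'\; d\log g'
\end{equation}
of \cite{Bott77}. If $K$ is a compact, connected, simply connected Lie group with simple Lie algebra, the \emph{loop group} $LK=C^\infty(S^1,K)$ has a basic central extension $\wt{LK}$ by the circle group $\TT$ \cite[Chapter 4]{PS86}.

For the associated Lie algebras, a nonzero central charge removes all ideals. Biswal and Sierra proved that the enveloping algebra of an affine Lie algebra is simple at nonzero level \cite{BS25}. Petukhov and Sierra conjectured the same for the Virasoro algebra \cite[Conjecture 7.2.1]{PeS23}, and this was proved by Pham and Tan \cite{PT26}. These theorems concern distributions supported at the identity of the group. They do not address linear relations among distinct group elements, which leaves the following problem.

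\begin{problem}\label{prob:main}
Are the central quotients of the group algebras of the Virasoro--Bott group and of loop groups simple at nonzero level?
\end{problem}

The answer is yes, in the following sharp form.

\begin{theorem}\label{thm:VB}
Let $\theta\colon\RR\to\kk^\times$ be a homomorphism. Then $\kk_\theta[\VB]$ is simple if and only if $\theta$ is nontrivial.
\end{theorem}

\begin{theorem}\label{thm:loop}
Let $\theta$ be a homomorphism from the center of $\wt{LK}$ to $\kk^\times$. Then $\kk_\theta[\wt{LK}]$ is simple if and only if $\theta$ is nontrivial on $\TT$.
\end{theorem}

Problem~\ref{prob:main} belongs to the study of ideals in group algebras of infinite simple groups, which goes back to a question of Kaplansky. Bonvallet, Hartley, Passman and Smith found groups for which the augmentation ideal is the only nonzero proper ideal \cite{BHPS76}, and Zalesskii developed a theory for simple locally finite groups \cite{Za95}. Among twisted group algebras, the classical simple examples are the Weyl algebras of abelian groups with a nondegenerate commutator pairing \cite{Sl72}. We know of no earlier simplicity result for the algebras in Theorems~\ref{thm:VB} and~\ref{thm:loop}.

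The mechanism can be seen in the action of $\Diff_+(S^1)$ on functions. There $(1-f)(1-g)=0$ whenever $f$ and $g$ have disjoint supports, and on the $N$th tensor power the analogous product of $N+1$ factors vanishes. We show in Theorem~\ref{thm:identity} that an identity of this kind holds in \emph{every} proper quotient of \emph{every} twisted group algebra. At nonzero level, each arc supports a product of commutators which equals a scalar different from $1$. The identity then forces $1=0$.

The proof of Theorem~\ref{thm:identity} is a linear version of the double commutator argument of Higman \cite{Hi54} and Epstein \cite{Ep70}. A version of that argument which handles finitely many group elements at once was developed for confined subgroups by Le Boudec and Matte Bon \cite{LBMB23}. The identity also gives a complete answer for arbitrary cocycles in all dimensions. Here the subscripts $c$ and $0$ indicate compact support and the identity component.

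\begin{theorem}\label{thm:criterion}
Let $M$ be a closed connected smooth manifold of positive dimension, let $G=\Diff(M)_0$, and let $\sigma$ be a $2$-cocycle on $G$ with values in $\kk^\times$. The twisted group algebra $\kk^\sigma G$ is simple if and only if there is no finite set $S\subset M$ such that $\sigma$ restricts to a coboundary on $\Diff_c(M\setminus S)_0$.
\end{theorem}

Formal loops have no supports, so they need a different argument. We obtain the identity inside a single root subgroup, by eliminating Bruhat cells one at a time. This works for Chevalley groups over a large class of fields. By an \emph{algebraic unit} we mean a nonzero element $\varepsilon$ such that $\varepsilon$ and $\varepsilon^{-1}$ are integral over $\ZZ$.

\begin{theorem}\label{thm:chevalley}
Let $F$ be a field of characteristic $0$ containing an algebraic unit of infinite order, and let $\Phi$ be a reduced irreducible root system. Let $\theta$ be a homomorphism from the center of the Steinberg group $\St(\Phi,F)$ to $\kk^\times$. If $\theta$ is nontrivial on $K_2(\Phi,F)$, then $\kk_\theta[\St(\Phi,F)]$ is simple. The converse holds if $\kk$ has characteristic $0$.
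\end{theorem}

For $F=\CC((t))$, the tame symbol defines the affine Kac--Moody central extension of the formal loop group \cite{Ga80}, so Theorem~\ref{thm:chevalley} answers Problem~\ref{prob:main} for formal loops. The fields $\RR$ and $\QQ_p$ contain real quadratic fields, so the theorem also covers real and $p$-adic metaplectic groups.

These results have a direct meaning for representations.

\begin{corollary}\label{cor:independent}
Let $\Gamma$, $Z$ and $\theta$ be as in one of Theorems~\ref{thm:VB}, \ref{thm:loop} and~\ref{thm:chevalley}, with $\theta$ nontrivial on $\RR$, $\TT$ or $K_2(\Phi,F)$ respectively. Let $\rho$ be a nonzero representation of $\Gamma$ in which $Z$ acts by $\theta$. If $g_1,\dots,g_n\in\Gamma$ are distinct modulo $Z$, then $\rho(g_1),\dots,\rho(g_n)$ are linearly independent.
\end{corollary}

\begin{proof}
A nonzero module over a simple ring is faithful.
\end{proof}

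This applies, for example, to the irreducible positive energy representations of loop groups at positive level and to both halves of the Weil representation. By Remark~\ref{rem:euler}, it also applies to the unitary highest weight representations of $\Diff_+(S^1)$ with $c\neq0$.

\medskip
\textbf{Organization of the paper:} Section~\ref{sec:identity} proves the identity for groups with supports. Section~\ref{sec:smooth} deduces Theorems~\ref{thm:VB}, \ref{thm:loop} and~\ref{thm:criterion}. Section~\ref{sec:chevalley} proves Theorem~\ref{thm:chevalley}. Section~\ref{sec:applications} treats prime ideals and Thompson's group $T$, and lists the cases that our arguments leave open.

\section{An identity in every proper quotient}\label{sec:identity}

In this section, we fix notation for twisted group algebras and isolate the properties shared by diffeomorphism groups and loop groups. The main result is Theorem~\ref{thm:identity}. We write $[a,b]=aba^{-1}b^{-1}$, and ideals are two-sided.

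\subsection{Twisted group algebras}

Let $\sigma$ be a $2$-cocycle on a group $G$ with values in $\kk^\times$. The \emph{twisted group algebra} $\kk^\sigma G$ has a basis $\{\hat g\}_{g\in G}$ with $\hat g\hat h=\sigma(g,h)\wh{gh}$. We normalize so that $\hat1=1$. The elements $\lambda\hat g$ with $\lambda\in\kk^\times$ form a central extension $\wh G$ of $G$ by $\kk^\times$.

\begin{notation}
For a subgroup $H\le G$, let $\wh H$ be its preimage in $\wh G$, and let $\wt H=[\wh H,\wh H]$. We say that $\sigma$ \emph{splits on $H$} if $\wh H\to H$ has a homomorphic section, that is, if $\sigma$ restricts to a coboundary on $H$.
\end{notation}

\begin{lemma}\label{lem:perfect}
Let $H\le G$ be perfect.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $\wt H$ maps onto $H$, and it is contained in every subgroup of $\wh G$ whose image contains $H$.
\item The cocycle $\sigma$ splits on $H$ if and only if $\wt H\cap\kk^\times=1$.
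\item If $g\in G$ centralizes $H$, then $\hat g$ centralizes $\wh H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator of two elements of $\wh G$ depends only on their images in $G$, which gives (1). If $\wt H\cap\kk^\times=1$, then $\wt H\to H$ is an isomorphism. Conversely, if $\wh H\cong H\times\kk^\times$, then $\wt H$ corresponds to $H\times1$. This proves (2). For (3), the map $h\mapsto[\hat g,\hat h]$ is a homomorphism $H\to\kk^\times$, so it is trivial.
\end{proof}

\subsection{Groups with supports}

\begin{definition}\label{def:supports}
Let $G$ act by homeomorphisms, possibly trivially, on a nonempty Hausdorff space $X$ without isolated points. Let $\mathcal U$ be a $G$-invariant basis of nonempty open sets. A \emph{system of supports} is a family of subgroups $G_U\le G$, for $U\in\mathcal U$, with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
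\item We have $gG_Ug^{-1}=G_{gU}$. If $V\subseteq U$, then $G_V\le G_U$. If $U\cap V=\emptyset$, then $G_U$ and $G_V$ commute.
\item Each $G_U$ is nontrivial and perfect.
\item Every nontrivial normal subgroup of $G_U$ contains $G_V$ for some $V\subseteq U$.
\item If $g\ne1$ acts trivially on $X$, there is a nonempty open set $W$ such that $g$ does not centralize $G_U$ for any $U\subseteq W$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:perfect}(3), the groups $\wt G_U$ and $\wt G_V$ commute in $\kk^\sigma G$ when $U$ and $V$ are disjoint. Moreover, $\hat g\wt G_U\hat g^{-1}=\wt G_{gU}$.

\begin{theorem}\label{thm:identity}
Let $G$ have a system of supports, and let $I$ be a nonzero ideal of $\kk^\sigma G$. There are $n\geq 0$ and pairwise disjoint $V_1,\dots,V_n\in\mathcal U$ such that
\begin{equation}\label{eq:identity}
(1-b_1)\cdots(1-b_n)\in I\qquad\text{for all } b_j\in\wt G_{V_j}.
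\end{equation}
\end{theorem}

\begin{proof}
Multiplying a nonzero element of $I$ by a unit, we find
\[
x=1+\sum_{j=1}^n a_j\hat g_j\in I,\qquad a_j\in\kk,\quad g_j\ne1.
\]
Call $j$ \emph{moving} if $g_j$ acts nontrivially on $X$. In that case, let $W_j$ be the open set of points not fixed by $g_j$. Otherwise, let $W_j$ be given by (S4). Nonempty open sets are infinite, so we can choose $p_j\in W_j$ such that the sets $\{p_j,g_jp_j\}$ are pairwise disjoint. Choose neighborhoods $U_j\in\mathcal U$ of $p_j$ inside $W_j$ such that the sets $U_j\cup g_jU_j$ are pairwise disjoint, and $U_j\cap g_jU_j=\emptyset$ for every moving $j$.

For moving $j$, use (S2) to choose $h_j,k_j\in\wt G_{U_j}$ with $[h_j,k_j]\notin\kk^\times$. For the other $j$, choose $h_j\in\wt G_{U_j}$ with $[\hat g_j,h_j]\notin\kk^\times$. Put $h_j'=\hat g_jh_j\hat g_j^{-1}\in\wt G_{g_jU_j}$, and define
\[
D_j(y)=h_j'\,y-y\,h_j,\qquad y\in\kk^\sigma G.
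\]
For $i\ne j$, the elements $h_i,h_i'$ commute with $h_j,h_j'$. Hence the operators $D_j$ commute with each other. They preserve $I$, and $D_j(\hat g_j)=0$. Therefore
\begin{equation}\label{eq:product}
D_1\cdots D_n(x)=D_1\cdots D_n(1)=\prod_{j=1}^n(h_j'-h_j)\in I.
\end{equation}

If $j$ is not moving, the $j$th factor is $-(1-[\hat g_j,h_j])h_j$, and $[\hat g_j,h_j]\in\wt G_{U_j}$. If $j$ is moving, then $k_j$ commutes with $h_j'$ and with all the other factors. Applying $y\mapsto yk_j-k_jy$ to \eqref{eq:product} therefore replaces the $j$th factor by
\[
k_jh_j-h_jk_j=(1-[h_j,k_j])\,k_jh_j.
\]
Do this for every moving $j$ and cancel units. We obtain nonscalar elements $c_j\in\wt G_{U_j}$ with $\prod_j(1-c_j)\in I$.

Suppose that $e\in\kk^\sigma G$ commutes with $\wt G_{U_j}$. The set $\{b\in\wt G_{U_j}\mid(1-b)e\in I\}$ is the stabilizer of $e+I$, so it is a subgroup. It is normal in $\wt G_{U_j}$, since $(1-aba^{-1})e=a(1-b)ea^{-1}$. Applying this to one factor at a time, we may replace each $c_j$ by an arbitrary element of its normal closure $N_j$ in $\wt G_{U_j}$. By (S3), the image of $N_j$ in $G$ contains $G_{V_j}$ for some $V_j\subseteq U_j$. Then $\wt G_{V_j}\le N_j$ by Lemma~\ref{lem:perfect}(1), and \eqref{eq:identity} follows.
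\end{proof}

\begin{corollary}\label{cor:simple}
Let $G$ have a system of supports. If $\sigma$ does not split on $G_U$ for any $U\in\mathcal U$, then $\kk^\sigma G$ is simple.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:perfect}(2), we can take each $b_j$ in \eqref{eq:identity} to be a scalar different from $1$.
\end{proof}

\section{Diffeomorphism groups and smooth loop groups}\label{sec:smooth}

In this section, we check the conditions of Definition~\ref{def:supports} in the two main examples and prove Theorems~\ref{thm:VB}, \ref{thm:loop} and~\ref{thm:criterion}.

\subsection{Diffeomorphism groups}

Let $M$ be a closed connected smooth manifold of positive dimension and let $G=\Diff(M)_0$. A \emph{ball} is the interior of a smoothly embedded closed disc of full dimension. Let $\mathcal U$ be the set of balls, and let $G_U=\Diff_c(U)_0$. We use two classical facts; see \cite{Th74} and \cite[Chapter 2]{Ba97}.
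\begin{itemize}
\item \emph{Simplicity.} Each $G_U$ is a nonabelian simple group.
\item \emph{Fragmentation.} If an open set $O\subseteq M$ is the union of a family of balls $V$, then the groups $G_V$ generate $\Diff_c(O)_0$.
\end{itemize}
Simplicity gives (S2) and (S3). Condition (S1) is clear, and (S4) is vacuous. So the $G_U$ form a system of supports.

For the circle, we need one more known result.

\begin{theorem}[Bott, Mather, Thurston]\label{thm:GV}
For every ball $U\subset S^1$, the homomorphism $H_2(\Diff_c(U);\ZZ)\to\RR$ defined by the cocycle \eqref{eq:bott} is surjective.
\end{theorem}

Here the homology is that of the abstract group. By \cite{Ma73}, it is the third homotopy group of the classifying space of transversely oriented foliations of codimension one. Under this identification, $\beta$ is a nonzero multiple of the Godbillon--Vey invariant \cite{Bott77}, which takes all real values \cite{Th72}. See \cite{Gh89} for an account.

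\begin{proof}[Proof of Theorem~\ref{thm:VB}]
We have $\kk_\theta[\VB]=\kk^\sigma G$ with $G=\Diff_+(S^1)$ and $\sigma=\theta\circ\beta$. If $\theta$ is trivial, this is $\kk[G]$, whose augmentation ideal is nonzero and proper. If $\theta$ is nontrivial, Theorem~\ref{thm:GV} shows that $\sigma$ is nontrivial on $H_2(G_U;\ZZ)$ for every ball $U$. Hence $\sigma$ does not split on $G_U$, and Corollary~\ref{cor:simple} applies.
\end{proof}

\begin{remark}\label{rem:euler}
The universal covering of $\Diff_+(S^1)$ splits over each $G_U$. Hence the conclusion for nontrivial $\theta$ is unchanged if $\sigma$ is multiplied by a cocycle coming from this covering. The projective representations of \cite{GW85} with $c\ne0$ have cocycles of this form.
\end{remark}

If $\sigma$ splits on balls, the identity \eqref{eq:identity} is no longer contradictory. Instead, it produces a splitting away from finitely many points.

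\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $I$ is a nonzero proper ideal of $\kk^\sigma G$. Call a finite set $\{p_1,\dots,p_r\}\subset M$ \emph{null} if there are pairwise disjoint balls $U_i\ni p_i$ such that
\[
(1-b_1)\cdots(1-b_r)\in I\qquad\text{for all } b_i\in\wt G_{U_i}.
\]
The empty set is not null, since $I$ is proper. The family of null sets is $G$-invariant. Let $V_1,\dots,V_n$ be as in Theorem~\ref{thm:identity}. Every set of $n$ points can be moved by $G$ to a set which meets each $V_j$, so every set of $n$ points is null. Hence there is a set $S=\{p_1,\dots,p_N\}$, with $0\le N<n$, which is not null, while all sets of $N+1$ points are null.

For each $q\notin S$, choose disjoint balls $V_q\ni q$ and $U_i^q\ni p_i$ which show that $S\cup\{q\}$ is null. Let $L\le\wh G$ be generated by the groups $\wt G_{V_q}$. By fragmentation, $L$ maps onto $\Diff_c(M\setminus S)_0$. It suffices to prove that $L\cap\kk^\times=1$.

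Let $\lambda\in L\cap\kk^\times$. It is a product of elements of $\wt G_{V_q}$, for $q$ in a finite set $Q$. Choose pairwise disjoint balls $U_i\ni p_i$ with $U_i\subseteq U_i^q$ for all $q\in Q$. Since $S$ is not null, there is an element
\[
e=(1-b_1)\cdots(1-b_N)\notin I,\qquad b_i\in\wt G_{U_i}.
\]
For $q\in Q$, left multiplication by $\wt G_{V_q}$ fixes $e+I$. Hence $(1-\lambda)e\in I$, and $\lambda=1$.

Conversely, suppose that $\sigma$ splits on $H=\Diff_c(M\setminus S)_0$, where $S$ has $N$ points. Then $\kk^\sigma H$ has a one-dimensional module $\kk v$, and $\wt H$ fixes $v$. Let $E=\kk^\sigma G\otimes_{\kk^\sigma H}\kk v$, which is nonzero. Choose pairwise disjoint balls $U_0,\dots,U_N$ and nonscalar elements $b_i\in\wt G_{U_i}$. The element $y=\prod_{i=0}^N(1-b_i)$ is nonzero, because its terms have distinct images in $G$. For each $g\in G$, some $g^{-1}U_i$ misses $S$. Then $\hat g^{-1}b_i\hat g\in\wt H$, so $b_i$ fixes $\hat g\otimes v$. As the $b_i$ commute, $y$ annihilates $E$. The annihilator of $E$ is therefore a nonzero proper ideal.
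\end{proof}

\subsection{Smooth loop groups}

Let $\mathfrak k$ be the Lie algebra of $K$ and let $Z(K)$ be its finite center, viewed as a group of constant loops. For a ball $U\subset S^1$, let $L_UK$ be the group of loops which equal $1$ outside a compact subset of $U$.

Since $K$ is simply connected, every element of $L_UK$ is smoothly homotopic to $1$ within $L_UK$. Subdividing the homotopy, we see that $L_UK$ is generated by its elements with values in any given neighborhood of $1\in K$.

\begin{lemma}\label{lem:loops}
Let $\gamma\in L_UK$ and $p\in U$, with $\gamma(p)\notin Z(K)$. Let $N$ be the normal closure of $\gamma$ in $L_UK$. Then $[N,L_UK]$ contains $L_VK$ for some ball $V$ with $p\in V\subseteq U$. Moreover, $L_UK$ and $LK$ are perfect.
\end{lemma}

\begin{proof}
The subspaces $(\Ad(k\gamma(p)k^{-1})-1)\mathfrak k$, for $k\in K$, span a nonzero ideal of $\mathfrak k$, and hence span $\mathfrak k$. Evaluation at $p$ maps $L_UK$ onto $K$. So there are conjugates $\gamma_1,\dots,\gamma_r$ of $\gamma$ in $L_UK$ with $\sum_i(\Ad\gamma_i(p)-1)\mathfrak k=\mathfrak k$. The map
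\[
\Psi\colon U\times K^r\to K,\qquad \Psi(q,k_1,\dots,k_r)=[\gamma_1(q),k_1]\cdots[\gamma_r(q),k_r],
\]
satisfies $\Psi(q,1,\dots,1)=1$. Its differential in the $K^r$ direction is surjective at $(p,1,\dots,1)$. By the implicit function theorem, there are a ball $V\ni p$ in $U$, a neighborhood $O$ of $1$ in $K$, and smooth maps $\eta_i\colon V\times O\to K$ such that
\[
\eta_i(q,1)=1,\qquad \Psi\bigl(q,\eta_1(q,k),\dots,\eta_r(q,k)\bigr)=k.
\]
If $\delta\in L_VK$ has values in $O$, then $\delta_i(q)=\eta_i(q,\delta(q))$ defines an element of $L_VK$, and $\delta=\prod_i[\gamma_i,\delta_i]$. Such loops $\delta$ generate $L_VK$, which proves the first assertion.

In particular, every point of $U$ lies in a ball $V$ with $L_VK\le[L_UK,L_UK]$. The group $L_UK$ is generated by the loops $\exp\xi$ with $\xi\in C_c^\infty(U,\mathfrak k)$. If $(\varphi_j)$ is a partition of unity subordinate to these balls, then $\exp\xi=\prod_j\exp(\varphi_j\xi)$. Hence $L_UK$ is perfect. The same argument applies to $LK$.
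\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
The center of $LK$ is $Z(K)$. Since $LK$ is perfect, the argument of Lemma~\ref{lem:perfect}(3) shows that the center of $\wt{LK}$ is the full preimage of $Z(K)$. Thus $\kk_\theta[\wt{LK}]=\kk^\sigma G$ for $G=LK/Z(K)$ and a suitable cocycle $\sigma$. If $\theta$ is trivial on $\TT$, evaluation at a point gives a surjection onto $\kk_\theta[K]$ with nonzero kernel. So assume that $\theta$ is nontrivial on $\TT$.

Let $G$ act trivially on $S^1$, and let $G_U\cong L_UK$ be the image of $L_UK$ in $G$. Condition (S1) is clear. A loop with all its values in $Z(K)$ is constant, so every nontrivial element of $L_UK$ takes a noncentral value. Lemma~\ref{lem:loops} therefore gives (S2) and (S3). If $\gamma\in LK\setminus Z(K)$, let $W$ be the nonempty open set on which $\gamma$ takes noncentral values. For $U\subseteq W$, there is $\delta\in L_UK$ such that $[\gamma,\delta]$ is a nontrivial element of $L_UK$. This gives (S4).

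The Lie algebra cocycle of $\wt{LK}$ is $\omega(\xi,\eta)=\frac1{2\pi}\int_{S^1}\langle\xi,d\eta\rangle$, where $\langle\,,\rangle$ is the basic inner product on $\mathfrak k$. If $\xi$ and $\eta$ commute, then lifts of $\exp\xi$ and $\exp\eta$ have commutator $e^{i\omega(\xi,\eta)}\in\TT$; see \cite[Chapter 4]{PS86}. Take $\xi=fY$ and $\eta=gY$, where $0\ne Y\in\mathfrak k$ and $f,g\in C_c^\infty(U,\RR)$. The integral $\int f\,dg$ takes all real values, so $\wt G_U$ contains $\theta(\TT)\ne1$. By Lemma~\ref{lem:perfect}(2) and Corollary~\ref{cor:simple}, the algebra is simple.
\end{proof}

\section{Formal loop groups and metaplectic groups}\label{sec:chevalley}

In this section, we prove Theorem~\ref{thm:chevalley}. Theorem~\ref{thm:root} takes the place of Theorem~\ref{thm:identity}, and Proposition~\ref{prop:symbols} shows that the resulting identity forces the level to be trivial.

We first recall the standard facts that we need; see \cite[\S\S3, 6, 7]{St68} and \cite[\S5]{Mat69}. Let $\mathbf G$ be the simply connected Chevalley group of type $\Phi$. The Steinberg group $\St=\St(\Phi,F)$ is the universal central extension of $\mathbf G(F)$, with kernel $K_2(\Phi,F)$. It is generated by root elements $x_\alpha(u)$, which are additive in $u\in F$.

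\begin{notation}\label{not:steinberg}
Let $\alpha$ be the highest root. For $u\in F$ and $a,b\in F^\times$, put
\begin{gather*}
x(u)=x_\alpha(u),\qquad y(u)=x_{-\alpha}(u),\qquad w(a)=x(a)y(-a^{-1})x(a),\\
h(a)=w(a)w(1)^{-1},\qquad c(a,b)=h(a)h(b)h(ab)^{-1}.
\end{gather*}
Since $\alpha$ is long, the symbols $c(a,b)$ generate $K_2(\Phi,F)$. Conjugation by $w(1)$ takes $x(u)$ to $y(-u)$, and
\begin{equation}\label{eq:torus}
h(a)x(u)h(a)^{-1}=x(a^2u),\qquad h(a)y(u)h(a)^{-1}=y(a^{-2}u).
\end{equation}

Let $G$ be the quotient of $\mathbf G(F)$ by its center. Since $\St$ is perfect, $G$ is also the quotient of $\St$ by its center. So $R=\kk_\theta[\St]$ is a twisted group algebra of $G$.

Let $B=TU$ be the standard Borel subgroup of $G$ and let $N$ be the monomial subgroup, so that $N/T$ is the Weyl group. The group $G$ is the disjoint union of the double cosets $UnU$, for $n\in N$. An element of $T$ on which all simple roots are trivial is the identity. The group $U$ is torsion-free nilpotent, with center $x(F)$. It lifts isomorphically to the subgroup of $\St$ generated by the positive root elements, compatibly with the action of $T$. We thus regard $\kk[U]$ as a subalgebra of $R$.
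\end{notation}

\subsection{Eliminating Bruhat cells}

We use three standard facts on group algebras of nilpotent groups \cite[Chapters 9, 10, 13]{Pa77}. If the group is finitely generated, its group algebra is Noetherian (Hall). If the group is torsion-free, its group algebra is a domain, and every nonzero ideal has nonzero intersection with the group algebra of the center (Zalesskii).

\begin{lemma}\label{lem:borel}
Every nonzero ideal $I$ of $R$ contains a nonzero element supported on $B$.
\end{lemma}

\begin{proof}
For $r\in R$ and $\pi\in N/T$, let $r_\pi$ be the part of $r$ supported on the Bruhat cell $B\pi B$. Multiplying by a group element, we find $r\in I$ with $r_1\ne0$. Among such $r$, choose one whose support meets as few cells as possible. Suppose that $r_\pi\ne0$ for some $\pi\ne1$.

Let $\varepsilon\in F$ be an algebraic unit of infinite order. Choose $\lambda$ in the coroot lattice with $\pi^{-1}\lambda\ne\lambda$, and define elements of $T$ by
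\[
t=\lambda(\varepsilon),\qquad s=(\pi^{-1}\lambda)(\varepsilon),\qquad \tau=ts^{-1}.
\]
Then $\tau$ has infinite order, and $tns^{-1}=n$ for every $n\in N$ lying over $\pi$. For $j\ge0$, put $r^{(j)}=\hat t^{\,j}r\,\hat s^{-j}\in I$.

Write the finitely many elements of the support of $r_\pi$ as $unu'$, with $u,u'\in U$ and $n\in N$. Write each $u$ and $u'$ as a product of root elements, and let $L\subset F$ be the $\ZZ[\varepsilon^{\pm1}]$-module generated by their arguments. Since $\varepsilon$ is an algebraic unit, $L$ is a finitely generated abelian group. The groups $x_\delta(L)$, for positive roots $\delta$, therefore generate a finitely generated nilpotent group $U_0$. It contains all the $u$ and $u'$, and it is normalized by $t$ and $s$. Since
\[
t^j(unu')s^{-j}=(t^jut^{-j})\,n\,(s^ju's^{-j}),
\]
all the elements $r^{(j)}_\pi$ lie in the finitely generated $\kk[U_0]$-bimodule $\sum_n\kk[U_0]\,\hat n\,\kk[U_0]$. This bimodule is Noetherian, since $\kk[U_0\times U_0]$ is. Hence for some $j$ there are $c_i\in\kk[U_0]\otimes\kk[U_0]^{\mathrm{op}}$ such that
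\[
r'=r^{(j)}-\sum_{i<j}c_i\cdot r^{(i)}\in I
\]
satisfies $r'_\pi=0$. All our operations preserve Bruhat cells, so the support of $r'$ meets fewer cells than that of $r$.

It remains to check that $r'_1\ne0$. Let $E\subset T$ be the finite nonempty set of $d\in T$ such that the support of $r_1$ meets $Ud$. The corresponding set for $r^{(i)}$ is $E\tau^i$. As $\tau$ has infinite order, there is $d\in E$ with $d\tau^k\notin E$ for all $k>0$. Then $Ud\tau^j$ meets the support of $r^{(j)}$, but not that of any $c_i\cdot r^{(i)}$ with $i<j$. So $r'_1\ne0$, contradicting the choice of $r$.
\end{proof}

\begin{lemma}\label{lem:root}
Every nonzero ideal $I$ of $R$ has nonzero intersection with $\kk[x(F)]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:borel}, $I$ contains a nonzero element $r=\sum_{t\in T}f_t\,\hat t$ with $f_t\in\kk[U]$. Choose one with as few nonzero $f_t$ as possible. We may assume that $f_1\ne0$. For $u\in U$, the element $ruf_1-f_1ur\in I$ has fewer terms, so it is zero. Writing ${}^t(\cdot)$ for conjugation by $t$, we get
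\begin{equation}\label{eq:linear}
f_t\;{}^tu\;{}^tf_1=f_1\,u\,f_t\qquad\text{for all } u\in U,\ t\in T.
\end{equation}

Suppose that $f_t\ne0$. Both sides of \eqref{eq:linear} are nonzero, since $\kk[U]$ is a domain. Comparing supports, each $u\in U$ satisfies one of finitely many equations
\[
a\;{}^tu\;b=a'\,u\,b',\qquad a,b,a',b'\in U.
\]
These are Zariski closed conditions on the affine space $U$ over the infinite field $F$, so one of them holds identically. Setting $u=1$ in it shows that $t$ acts on $U$ as conjugation by $a^{-1}a'$. Then $t$ acts trivially on $U/[U,U]$, so all simple roots are trivial on $t$, and $t=1$.

Thus $I\cap\kk[U]\ne0$. By Zalesskii's theorem, $I$ meets the group algebra of the center $x(F)$ of $U$ nontrivially.
\end{proof}

The last step concerns ideals of the group algebra of $(F,+)$ which are stable under dilations. Such ideals were studied by Brookes and Evans \cite{BE01}. We give a direct argument for the statement we need.

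\begin{theorem}\label{thm:root}
Let $I$ be a nonzero ideal of $R$. There is $m\ge1$ such that
\[
(1-x(z_1))\cdots(1-x(z_m))\in I\qquad\text{for all } z_1,\dots,z_m\in F.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:root}, the ideal $J=I\cap\kk[x(F)]$ contains an element $\sum_{j=1}^na_jx(u_j)$, with $n\ge1$, all $a_j\ne0$ and the $u_j$ distinct. Let $\lambda\in F\setminus\{-1,\dots,-n\}$. Conjugating by $h(\lambda+i)$ and using \eqref{eq:torus}, we get
\[
\sum_{j=1}^n x(2\lambda iu_j+i^2u_j)\cdot a_jx(\lambda^2u_j)\in J,\qquad i=1,\dots,n.
\]
The ring $\kk[x(F)]$ is commutative and the elements $a_jx(\lambda^2u_j)$ are units. By Cramer's rule,
\[
D(\lambda):=\det\bigl(x(2\lambda iu_j+i^2u_j)\bigr)_{i,j}\in J.
\]

Expand $D(\lambda)=\sum_{v\in A}d_v\,x(\lambda v)$. Here $A$ is the set of sums $2\sum_j\varpi(j)u_j$, for permutations $\varpi$, and the $d_v\in\kk[x(F)]$ do not depend on $\lambda$. Order the torsion-free abelian group $F$. By the rearrangement inequality, the largest element $v_0$ of $A$ comes from exactly one permutation, so $d_{v_0}$ is a unit.

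For each $v\in A\setminus\{v_0\}$, choose $\mu_v\in F$ arbitrarily. The difference operator
\[
f(\lambda)\longmapsto f(\lambda+\mu_v)-x(\mu_vv)f(\lambda)
\]
multiplies $x(\lambda v')$ by $x(\mu_vv')-x(\mu_vv)$. Apply all these operators to $D$, and evaluate at some $\lambda$ for which none of the finitely many shifted arguments lies in $\{-1,\dots,-n\}$. This gives
\[
d_{v_0}\,x(\lambda v_0)\prod_{v\ne v_0}\bigl(x(\mu_vv_0)-x(\mu_vv)\bigr)\in J.
\]
Up to a unit, this is $\prod_{v\ne v_0}\bigl(1-x(\mu_v(v-v_0))\bigr)$, and the elements $\mu_v(v-v_0)$ are arbitrary. So $m=|A|$ works.
\end{proof}

\subsection{The identity forces the symbols to be trivial}

The next proposition uses the principle that unipotence makes an abstract representation polynomial, familiar from the work of Borel and Tits \cite{BT73} in finite dimensions. We need two standard relations among symbols.

By \eqref{eq:torus}, we have $h(a)w(b)h(a)^{-1}=w(a^2b)$. Hence
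\[
h(a)h(b)h(a)^{-1}=h(a^2b)h(a^2)^{-1}=c(b,a^2)^{-1}h(b).
\]
The commutator $[h(a),h(b)]$ is central, so it is multiplicative in $a$ and in $b$. Also $c(a^2,b)c(b,a^2)^{-1}=[h(a^2),h(b)]=[h(a),h(b)]^2$. Therefore
\begin{equation}\label{eq:symbols}
c(a^2,b)=[h(a),h(b)]=c(b,a^2)^{-1}.
\end{equation}

\begin{proposition}\label{prop:symbols}
Suppose that a proper ideal $I$ of $R$ satisfies the conclusion of Theorem~\ref{thm:root}. Then $\theta(c(a,b))=1$ for all $a,b\in F^\times$.
\end{proposition}

\begin{proof}
We work in $R/I$. Let $\mathfrak a$ be the span of the elements $1-x(u)$, so $\mathfrak a^m=0$. By conjugation, the same holds for the span of the elements $1-y(u)$.

If $\kk$ has characteristic $p>0$, then $x(p^mu)=x(u)^{p^m}=1$ for all $u$. As $F$ is divisible, all $x(u)$ and $y(u)$ equal $1$, and so do all symbols. Assume from now on that $\kk$ has characteristic $0$. Then $u\mapsto\log y(u)$ is additive, hence $\QQ$-linear. So $u\mapsto y(u)$ is a polynomial map of degree less than $m$ on the $\QQ$-vector space $F$.

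Let $H\le\St$ be generated by $x(F)$ and $y(F)$. Choose a nonzero $v\in R/I$ with $\mathfrak av=0$. Put $V=\kk[H]v$ and $\overline V=V/\mathfrak aV$. Then $\overline V\ne0$, because $\mathfrak a$ is nilpotent, and each $h(a)$ acts on $\overline V$ by \eqref{eq:torus}. Define a polynomial map
\[
P\colon F\to\overline V,\qquad P(b)=y(b)v+\mathfrak aV.
\]
For $b\ne0$, we have $w(-b^{-1})=x(-b^{-1})y(b)x(-b^{-1})$. So $P(b)$ is also the class of $w(-b^{-1})v=h(-b^{-1})w(1)v$. It follows that
\begin{equation}\label{eq:functional}
h(a)P(b)=\gamma(a,b)\,P(b/a),\qquad\text{where}\quad\gamma(a,b)=\theta\bigl(c(a,-b^{-1})\bigr),
\end{equation}
for all $a,b\in F^\times$.

By the Bruhat decomposition of $\mathrm{SL}_2(F)$, every element of $H$ is, up to a central element, of the form $x(u)h(a)$ or $x(u)w(a)x(u')$. Hence $\overline V$ is spanned by the vectors $h(a)P(0)$ and $P(b)$. So $P$ is not identically zero. Being polynomial, it is nonzero at some $b\ne0$. By \eqref{eq:functional}, $P(b)\ne0$ for every $b\ne0$.

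We first treat squares. Fix $a\in F^\times$ and $d\in F$, and put $b(s)=-1+sd$ for $s\in\QQ$. Let $n\ge1$. Apply to \eqref{eq:functional}, with $a^{2n}$ in place of $a$, a linear form which does not vanish at $P(b(0)/a^{2n})$. We find a quotient $r_n\in\kk(s)$ of two polynomials of degree less than $m$ such that
\[
r_n(s)=\gamma(a^{2n},b(s))
\]
for $s=0$ and for all but finitely many $s\in\QQ$. By \eqref{eq:symbols}, $r_n=r_1^n$. The degrees of the $r_n$ are bounded, so $r_1$ is constant, and its value is $r_1(0)=\theta(c(a^2,1))=1$. Thus $h(a^2)P(b(s))=P(b(s)/a^2)$ for infinitely many $s$, and hence for all $s\in\QQ$. Since $d$ is arbitrary, $\gamma(a^2,b)=1$ for all $b\ne0$. Now \eqref{eq:symbols} gives
\begin{equation}\label{eq:squares}
\theta(c(a,b^2))=1\qquad\text{for all } a,b\in F^\times.
\end{equation}

Finally, fix $a\in F^\times$ and consider the polynomial map $Q(b)=h(a)P(-b)-P(-b/a)$, of degree less than $m$. By \eqref{eq:functional} and \eqref{eq:squares}, it vanishes on all nonzero squares. Given $d\in F$, truncate the binomial series to obtain $f\in F[s]$ with $f(s)^2\equiv1+sd\pmod{s^m}$. The function $Q(f(s)^2)$ of $s\in\QQ$ is a polynomial with coefficients in $\overline V$. It vanishes for almost all $s$, so it is zero. It is congruent modulo $s^m$ to $Q(1+sd)$, which has degree less than $m$. Hence $Q(1+sd)=0$, and so $Q=0$. By \eqref{eq:functional}, $\gamma(a,b)=1$ for all $b\ne0$.
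\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chevalley}]
If $R$ has a nonzero proper ideal, then Theorem~\ref{thm:root} and Proposition~\ref{prop:symbols} show that $\theta$ is trivial on all symbols, and hence on $K_2(\Phi,F)$.

Conversely, suppose that $\kk$ has characteristic $0$ and that $\theta$ is trivial on $K_2(\Phi,F)$. Then $\theta$ is a character of the center of $\mathbf G(F)$. Embed $\kk$ and $F$ in an algebraically closed field $\Omega$, and extend $\theta$ to the finite center of $\mathbf G(\Omega)$. The extension is the central character of a nonzero finite-dimensional rational representation. This is an $R$-module annihilated by a power of $1-x(1)$. No such power vanishes in $R$, so $R$ is not simple.
\end{proof}

\section{Applications and open cases}\label{sec:applications}

\subsection{Prime ideals of the Virasoro--Bott group algebra}

Since Theorem~\ref{thm:VB} holds over every field, we can apply it at every point of the spectrum of the central subalgebra $\kk[\RR]\subset\kk[\VB]$. Let $\mathfrak m$ be the augmentation ideal of $\kk[\RR]$.

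\begin{corollary}\label{cor:spec}
Every nonzero ideal of $\kk[\VB]$ has nonzero intersection with $\kk[\RR]$, and
\[
\Spec\kk[\VB]=\bigl\{\mathfrak p\,\kk[\VB]\bigm|\mathfrak p\in\Spec\kk[\RR],\ \mathfrak p\ne\mathfrak m\bigr\}\;\sqcup\;\Spec\kk[\Diff_+(S^1)].
\]
\end{corollary}

\begin{proof}
Let $\mathfrak p\ne\mathfrak m$ be a prime ideal of $\kk[\RR]$, and let $\kk'$ be the field of fractions of $\kk[\RR]/\mathfrak p$. The natural homomorphism $\theta\colon\RR\to(\kk')^\times$ is nontrivial. The ring $\kk[\VB]/\mathfrak p\,\kk[\VB]$ is free over $\kk[\RR]/\mathfrak p$, and its central localization $\kk'_\theta[\VB]$ is simple by Theorem~\ref{thm:VB}. Hence it is a prime ring, and each of its nonzero ideals meets $\kk[\RR]/\mathfrak p$ nontrivially.

The case $\mathfrak p=0$ gives the first assertion. A prime ideal $P$ of $\kk[\VB]$ meets $\kk[\RR]$ in a prime ideal $\mathfrak p$. If $\mathfrak p\ne\mathfrak m$, then $P=\mathfrak p\,\kk[\VB]$ by the above. If $\mathfrak p=\mathfrak m$, then $P$ is the preimage of a prime ideal of $\kk[\Diff_+(S^1)]$.
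\end{proof}

\subsection{A finitely presented example}

Thompson's group $T$ consists of the orientation preserving piecewise linear homeomorphisms of $\RR/\ZZ$ which preserve the dyadic points, have dyadic breakpoints, and have slopes in $2^{\ZZ}$. For $g\in T$, let $\ell_g(p)$ be the base $2$ logarithm of the right slope of $g$ at $p$. Let $j_g(p)$ be $\ell_g(p)$ minus the base $2$ logarithm of the left slope. The discrete Godbillon--Vey cocycle of Ghys and Sergiescu \cite{GS87} is
\[
\gv(f,g)=\sum_{p}\bigl(\ell_g(p)\,j_{fg}(p)-\ell_{fg}(p)\,j_g(p)\bigr)\in\ZZ.
\]

\begin{corollary}
Let $q\in\kk^\times$ with $q^2\ne1$, and let $\sigma=q^{\gv}$. Then $\kk^\sigma T$ is a finitely presented simple algebra.
\end{corollary}

\begin{proof}
The algebra is finitely presented because $T$ is \cite{CFP96}. For an open arc $U$ with distinct dyadic endpoints, let $G_U$ consist of the elements of $T$ with compact support in $U$. This group is isomorphic to the commutator subgroup of Thompson's group on the interval, which is simple \cite{CFP96}. So the $G_U$ form a system of supports.

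Let $p\in U$ be dyadic. Choose $f\in G_U$ supported to the left of $p$, with left slope $2$ at $p$, and $g\in G_U$ supported to the right of $p$, with right slope $2$ at $p$. Then $f$ and $g$ commute. Only the point $p$ contributes to the two sums, giving $\gv(g,f)=1$ and $\gv(f,g)=-1$. So $[\hat g,\hat f]=q^2\ne1$, and Corollary~\ref{cor:simple} applies.
\end{proof}

\subsection{Open cases}

Two natural versions of Problem~\ref{prob:main} are not settled here. Real analytic diffeomorphisms and polynomial loops have no supports, so Section~\ref{sec:identity} does not apply to them. The group $\mathbf G(\CC[t,t^{-1}])$ also lacks the finite Bruhat decomposition used in Lemma~\ref{lem:borel}.

\begin{problem}
Are the central quotients at nonzero level simple for the real analytic Virasoro--Bott group, and for the affine Kac--Moody central extension of $\mathbf G(\CC[t,t^{-1}])$?
\end{problem}

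The algebraic unit in Theorem~\ref{thm:chevalley} is used only to make the group $U_0$ in Lemma~\ref{lem:borel} finitely generated. We expect the theorem to hold for every field $F$ of characteristic $0$, but we have not proved this.

\end{document}
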